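\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Short Proof of the Scaling Limit for Moderately Interacting Particles with Environmental Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Guo and Luo: for moderately interacting particles with a singular kernel and a rescaled environmental noise, the mollified empirical measures converge in $L^1\cap L^p$ to the solution of a nonlinear Fokker--Planck equation. The proof needs no sign condition on the divergence of the kernel, and the regularization parameter may vanish at any speed.
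\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with $N$ particles in $\R^d$ $(d\ge2)$ which interact moderately, in the sense of Oelschl\"ager \cite{Oel85}, and are all transported by one random field $W_N$:
\begin{equation}\label{IPS0}
\dd X^{N,i}_t=\frac1N\sum_{j=1}^N(K_\epsilon*V^N)\big(X^{N,i}_t-X^{N,j}_t\big)\,\dd t+\dd W_N\big(t,X^{N,i}_t\big),\quad 1\le i\le N.
\end{equation}
Here $K_\epsilon$ is a regularization of a singular kernel $K$, and $V^N$ is an approximation of the identity. If the field does not depend on $N$, one expects a stochastic limit equation; see \cite{CF16} for Lipschitz kernels. If its correlation length shrinks as $N$ grows, distinct particles should feel almost independent forces, and the limit should be deterministic. Motivated by a question in \cite{FHM14}, Flandoli and Luo \cite{FL21} confirmed this for weak limit points of point vortex systems on the torus. Guo and Luo \cite{GL23} then proved convergence in strong norms for \eqref{IPS0}.

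The proof in \cite{GL23} follows the semigroup approach of \cite{FLO19,FOS20,ORT23}. This approach has since been applied to other equations \cite{ORT20,HJMRZ24} and to long times \cite{CRT26}, and systems with an additional common noise are treated in \cite{KOS24,dS26}. In all these works, apart from \cite{GL23}, each particle carries its own Brownian motion, so the martingale terms are small by independence. For \eqref{IPS0} this smallness has to be proved, and we know of no proof of the theorem of Guo and Luo other than theirs. It combines bounds on the Boltzmann entropy, estimates of time increments of stochastic convolutions in $L^p$ and in weighted spaces, the Garsia--Rodemich--Rumsey lemma, a moment bound on the mollified empirical measure, and an intermediate equation with kernel $K_\epsilon$. Our aim is to prove the theorem without these ingredients.

\subsection{The model}

Let $\{W^k\}_{k\ge1}$ be independent standard Brownian motions on $(\Omega,\F,(\F_t),\PP)$. As in \cite{GL23}, the noise is $W_N(t,x)=\sum_k\sigma^N_k(x)W^k_t$, where the vector fields $\sigma^N_k$ are divergence free and the covariance is homogeneous:
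\begin{equation}\label{Q}
\sum_k\sigma^N_k(x)\otimes\sigma^N_k(y)=Q_N(x-y),\quad x,y\in\R^d.
\end{equation}
The empirical measure, its mollification and the drift are denoted by
\[
S^N_t=\frac1N\sum_{i=1}^N\delta_{X^{N,i}_t},\qquad \omega^N_t=V^N*S^N_t,\qquad b^N_t=K_\epsilon*\omega^N_t .
\]
With this notation \eqref{IPS0} is the It\^o system
\begin{equation}\label{IPS}
\dd X^{N,i}_t=b^N_t\big(X^{N,i}_t\big)\,\dd t+\sum_k\sigma^N_k\big(X^{N,i}_t\big)\,\dd W^k_t,\qquad X^{N,i}_0=X^i_0 .
\end{equation}
The limit equation is $\partial_t\omega+\nabla\cdot((K*\omega)\omega)=\nu\Delta\omega$ with initial value $\omega_0$. Write $P_t=e^{\nu t\Delta}$. A mild solution on $[0,T]$ is a function $\omega\in C([0,T],L^1\cap L^p)$ such that
\begin{equation}\label{mild}
\omega_t=P_t\omega_0-\int_0^t\nabla\cdot P_{t-s}(b_s\omega_s)\,\dd s,\qquad b_s:=K*\omega_s .
\end{equation}

\subsection{Hypotheses and main result}

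Fix $p>2$, $m>2$ and $\nu>0$. Let $p'$ be the conjugate exponent of $p$, and $B(R)$ the ball of radius $R$ about the origin.

\begin{hypothesis}\label{H1}
The kernel $K:\R^d\to\R^d$ belongs to $L^{p'}(B(1))$ and to $L^\infty(B(1)^c)$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
\begin{enumerate}
\item For two probability densities $\rho,V\in C_c^\infty(\R^d)$, we have $K_\epsilon=K*\rho_\epsilon$ with $\rho_\epsilon=\epsilon^{-d}\rho(\cdot/\epsilon)$, and $V^N=N^{d\beta}V(N^\beta\cdot)$ with
\begin{equation}\label{beta}
0<\beta\le\frac1{4m(d+2)} .
\end{equation}
The value $\epsilon=0$ is allowed, with $\rho_0=\delta_0$ and $K_0=K$.
\item $Q_N\in C_b^{2+\delta}$ for some $\delta>0$, $Q_N(0)=2\nu I_d$, and $\|Q_N\|_{L^2}^2\le Ce^{-2N}$ for all $N$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{H3}
The variables $X^i_0$ are $\F_0$-measurable and i.i.d., with density $\omega_0\in L^1\cap L^p$ and $\E|X^1_0|<\infty$.
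\end{hypothesis}

Under these conditions \eqref{mild} has a unique local solution \cite[Proposition 1.2]{ORT23}. Let $T_{max}$ be its maximal existence time.

\begin{theorem}\label{main}
Suppose that Hypotheses \ref{H1}--\ref{H3} hold, and let $\epsilon=\epsilon(N)\ge0$ be any sequence tending to $0$. Then, for every $T\in(0,T_{max})$,
\[
\lim_{N\to\infty}\bigg\|\sup_{t\in[0,T]}\big\|\omega^N_t-\omega_t\big\|_{L^1\cap L^p}\bigg\|_{L^m(\Omega)}=0 .
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{GL23} has the same conclusion and the same range of $\beta$. It assumes in addition that $K$ is smooth off the origin with $\nabla\cdot K\ge0$, that $Q_N$ decays in every $L^r$ with $r\ge2$, that $X^1_0$ has a moment of order $m(d+1)$, and that $\zeta_N:=\|\omega^N_0-\omega_0\|_{L^m(\Omega,L^1\cap L^p)}\to0$. It takes
\[
\epsilon(N)\sim\big[(\log N)\wedge(-\log\zeta_N)\big]^{-p'/(2d)},
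\]
which tends to $0$. It is therefore a special case of Theorem \ref{main}. Besides the Biot--Savart and repulsive Poisson kernels, Theorem \ref{main} covers the attractive kernel $K(x)=-c\,x/|x|^d$ of the Keller--Segel equation, for $p>d$.
\end{remark}

The freedom in $\epsilon$ also gives a polynomial rate, which was not obtained in \cite{GL23}.

\begin{corollary}\label{rate}
Suppose moreover that $\|\omega_0(\cdot+y)-\omega_0\|_{L^1\cap L^p}\le C|y|^\alpha$ for some $\alpha\in(0,1]$ and all $y$. Then the norm in Theorem \ref{main} is at most $C(\epsilon(N)+N^{-\beta})^\alpha$ for all large $N$.
\end{corollary}

The proof of Theorem \ref{main} has three parts.

First, we show that two particles are rarely in a position where their noises are correlated. The idea of deducing this from non-concentration of the $N$-particle law is due to \cite{FL21,GL23}, where entropy is used. We use an $L^2$ bound instead. It comes directly from the Jacobian of the flow, which appears in \cite{GL23} for an auxiliary purpose. The bound is applied to one explicit test function, in the spirit of the Gibbs variational inequality.

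Second, we estimate the stochastic convolution one Fourier mode at a time. After the classical integration by parts, Doob's inequality for a scalar martingale gives the supremum in time.

Third, we compare $\omega^N$ with $\omega$ path by path. The commutator estimate is a variant of the one in \cite{ORT23,GL23}, arranged so that only the continuity of the limit drift is used. Following the solution only while the error is small is also an idea from earlier work \cite{ORT23,ORT20}. Scheff\'e's identity \cite{Sch47} removes the need for any $L^1$ estimate on the stochastic convolution.

Section \ref{sec-prep} collects the preliminary facts. Section \ref{sec-cov} contains the covariance estimate, and Section \ref{sec-conv} the other two parts. Corollary \ref{rate} is proved in the appendix, which is not needed for Theorem \ref{main}.

\section{Preparations}\label{sec-prep}

From now on Hypotheses \ref{H1}--\ref{H3} hold, $T<T_{max}$ is fixed, $t\in[0,T]$ and $N\ge2$. Constants $C$ are deterministic and do not depend on $N$, $\epsilon$ or $t$. We drop the index $N$ from $X^{N,i}$, $S^N$ and $\sigma^N_k$.

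\subsection{Notation and a Gr\"onwall lemma}

We write $\|f\|=\|f\|_{L^1}+\|f\|_{L^p}$ for the norm of $L^1\cap L^p$, and $\widehat\mu(\xi)=\int e^{-\ii\xi\cdot x}\mu(\dd x)$ for the Fourier transform. Matrices carry the operator norm, so \eqref{Q} and the Cauchy--Schwarz inequality give $|Q_N|\le2\nu$. By Young's convolution inequality,
\begin{equation}\label{heat}
\|P_tf\|\le\|f\|,\qquad\|\nabla\cdot P_tF\|\le Ct^{-1/2}\|F\| .
\end{equation}
The following lemma is standard.

\begin{lemma}\label{gronwall}
Let $u\ge0$ be bounded and measurable on $[0,t_0]$, and let $a,c>0$. If $u(t)\le a+c\int_0^t(t-s)^{-1/2}u(s)\,\dd s$ on $[0,t_0]$, then $u(t)\le2ae^{4\pi c^2t}$ on $[0,t_0]$.
\end{lemma}

\begin{proof}
With $\gamma=4\pi c^2$, the number $U=\sup_te^{-\gamma t}u(t)$ satisfies $U\le a+c\sqrt{\pi/\gamma}\,U=a+U/2$.
\end{proof}

\subsection{The interaction kernel and the limit solution}

Splitting $K$ at the unit sphere and applying H\"older's inequality, we get
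\begin{equation}\label{K}
\|K_\epsilon*f\|_\infty\le C\|\rho_\epsilon*f\|\le C\|f\|,\qquad\epsilon\ge0 .
\end{equation}
Since $\|\nabla^jV^N\|\le C_jN^{\beta(d+j)}$, the kernel $K^N:=K_\epsilon*V^N$ is smooth with bounded derivatives, and
\begin{equation}\label{L}
\|K^N\|_\infty+\|\nabla K^N\|_\infty\le CL_N,\qquad L_N:=N^{\beta(d+1)} .
\end{equation}

Integrating \eqref{mild} over $\R^d$ gives $\int\omega_t\,\dd x=1$, and \eqref{K} gives $\|b_t\|_\infty\le C$. For $r,\eta>0$ set
\[
\tau(r)=\sup_{t\le T}\,\sup_{|y|\le r}\|\omega_t(\cdot+y)-\omega_t\|,\qquad
\theta(\eta)=\sup_{t\le T}\int_{\R^d}|\omega_t|\wedge\eta\,\dd x .
\]
For each fixed $t$, the two expressions under $\sup_{t\le T}$ tend to $0$ as $r,\eta\to0$. They are Lipschitz functions of $\omega_t\in L^1\cap L^p$, uniformly in $r$ and $\eta$, and the set $\{\omega_t:t\le T\}$ is compact. Hence
\begin{equation}\label{moduli}
\lim_{r\to0}\tau(r)=\lim_{\eta\to0}\theta(\eta)=0 .
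\end{equation}

\subsection{The law of the particle system}

The process $X_t=(X^1_t,\dots,X^N_t)$ solves $\dd X_t=A_0(X_t)\,\dd t+\sum_{k\ge1}A_k(X_t)\,\dd W^k_t$ in $\R^{dN}$, where the $i$-th components of the vector fields are
\[
A_0^i(x)=\frac1N\sum_{j=1}^NK^N(x_i-x_j),\qquad A_k^i(x)=\sigma_k(x_i).
\]
We use the following classical result \cite[Section 4.6, in particular Theorem 4.6.5]{Kun90}. If $A_0$ and the covariance $\sum_{k\ge1}A_k(x)\otimes A_k(y)$ are of class $C_b^{2+\delta}$, as they are here, then the equation generates a flow of $C^1$ diffeomorphisms $\phi_t$, and $\nabla\phi_t$ solves the linearized equation. Thus $X_t=\phi_t(X_0)$, with $\phi_t$ independent of $X_0$. By uniqueness and symmetry, the particles are exchangeable.

\begin{lemma}\label{density}
For every measurable $\Phi\ge0$ on $\R^{dN}$, we have $\E\,\Phi(X_t)\le e^{CNL_N}\|\Phi\|_{L^2(\R^{dN})}$.
\end{lemma}

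\begin{proof}
It\^o's formula for the linearized equation gives
\[
\dd\log\det\nabla\phi_t=\Big(\nabla\cdot A_0-\frac12\sum_{k\ge1}\Tr\big[(\nabla A_k)^2\big]\Big)(\phi_t)\,\dd t+\sum_{k\ge1}(\nabla\cdot A_k)(\phi_t)\,\dd W^k_t .
\]
The last sum vanishes because $\nabla\cdot\sigma_k=0$. So does the It\^o correction. Indeed, $\nabla A_k$ is block diagonal with blocks $\nabla\sigma_k(x_i)$, and differentiating \eqref{Q} once in $x$ and once in $y$ shows that
\[
\sum_k\Tr\big[(\nabla\sigma_k)^2\big]=-\sum_{a,b=1}^d\partial_a\partial_bQ_N^{ab}(0)=0,
\]
since $\sum_a\partial_aQ_N^{ab}\equiv0$. By \eqref{L} we have $|\nabla\cdot A_0|\le CNL_N$, and therefore $\det\nabla\phi_t\ge e^{-CNL_N}$. Now independence, the Cauchy--Schwarz inequality and a change of variables yield
\[
\E\,\Phi(X_t)=\E\int\Phi(\phi_t(x))\,\omega_0^{\otimes N}(x)\,\dd x
\le\|\omega_0\|_{L^2}^N\,\E\|\Phi\circ\phi_t\|_{L^2}
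\le\|\omega_0\|_{L^2}^N\,e^{CNL_N}\|\Phi\|_{L^2}.
\]
As $\omega_0\in L^1\cap L^p\subset L^2$ and $L_N\ge1$, the first factor can be absorbed in the exponential.
\end{proof}

\section{Estimate on the covariance of the noise}\label{sec-cov}

Lemma \ref{density} loses a factor $e^{CL_N}$ per particle. The set on which $Q_N$ is not small has measure $O(e^{-N})$, and this more than compensates for the loss.

\begin{lemma}\label{cov}
For $i\ne j$, we have $\E\big|Q_N(X^i_t-X^j_t)\big|\le CL_N/N$.
\end{lemma}

\begin{proof}
Let $D=\{z\in\R^d:|Q_N(z)|>1/N\}$. By Chebyshev's inequality, $|D|\le CN^2e^{-2N}$. With the convention $x_0=0$, define
\[
g(z)=\exp\Big(\frac N2\mathbf 1_D(z)-|z|\Big),\qquad\Phi(x)=\prod_{i=1}^Ng(x_i-x_{i-1}).
\]
Then $\|g\|_{L^2}^2\le\int e^{-2|z|}\dd z+e^N|D|\le C$, so $\|\Phi\|_{L^2}=\|g\|_{L^2}^N\le C^N$. Using exchangeability, Jensen's inequality and Lemma \ref{density} in turn, we obtain
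\[
\frac{N(N-1)}2\,\PP\big(X^1_t-X^2_t\in D\big)-2N\,\E|X^1_t|\le\E\log\Phi(X_t)\le\log\E\,\Phi(X_t)\le CNL_N .
\]
By \eqref{IPS} and the It\^o isometry, $\E|X^1_t|\le\E|X^1_0|+T\|K^N\|_\infty+\sqrt{2\nu dT}\le CL_N$. It follows that $\PP(X^1_t-X^2_t\in D)\le CL_N/N$. Since $|Q_N|\le N^{-1}+2\nu\mathbf 1_D$, the lemma is proved.
\end{proof}

\section{Convergence of the mollified empirical measures}\label{sec-conv}

\subsection{Bound on the stochastic remainder}

We define $Z_t$, path by path, as the remainder in the identity
\begin{equation}\label{Z}
\omega^N_t=P_t(V^N*\omega_0)-\int_0^t\nabla\cdot P_{t-s}\big(V^N*(b^N_sS_s)\big)\,\dd s+Z_t .
\end{equation}
All the other terms are continuous in $t$ with values in $L^1\cap L^p$, hence so is $Z_t$. It contains both the stochastic convolution and the fluctuation of the initial data.

\begin{proposition}\label{noise}
We have $\displaystyle\E\sup_{t\le T}\big(\|Z_t\|_{L^p}+\|Z_t\|_\infty\big)^2\le CN^{-1/2}$.
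\end{proposition}

\begin{proof}
Fix $\xi\in\R^d$ and put $\lambda=\nu|\xi|^2$. All Fourier transforms below are evaluated at $\xi$. Since $Q_N(0)=2\nu I_d$, It\^o's formula gives
\begin{equation}\label{ito}
\widehat{S_t}=\widehat{\omega_0}-\int_0^t\Big(\lambda\widehat{S_s}+\ii\xi\cdot\widehat{b^N_sS_s}\Big)\dd s+M_t,\qquad
M_t:=\widehat{S_0}-\widehat{\omega_0}-\ii\sum_k\int_0^t\xi\cdot\widehat{\sigma_kS_s}\,\dd W^k_s .
\end{equation}
The initial value of the martingale $M$ is an average of $N$ centered i.i.d. variables of variance at most $1$. By \eqref{Q},
\[
\sum_k\big|\xi\cdot\widehat{\sigma_kS_s}\big|^2=\frac1{N^2}\sum_{i,j=1}^Ne^{-\ii\xi\cdot(X^i_s-X^j_s)}\,\xi\cdot Q_N(X^i_s-X^j_s)\xi .
\]
The diagonal terms contribute $2\nu|\xi|^2/N$, and Lemma \ref{cov} bounds the others in expectation. Doob's inequality then gives
\begin{equation}\label{doob}
\E\sup_{t\le T}|M_t|^2\le4\,\E|M_T|^2\le C(1+|\xi|^2)\,L_N/N .
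\end{equation}

Solving the linear equation \eqref{ito} for $\widehat{S_t}$, we find
\[
\widehat{S_t}=e^{-\lambda t}\widehat{\omega_0}-\int_0^te^{-\lambda(t-s)}\,\ii\xi\cdot\widehat{b^N_sS_s}\,\dd s+M_t-\lambda\int_0^te^{-\lambda(t-s)}M_s\,\dd s .
\]
Multiply this by $\widehat{V^N}$ and compare with the Fourier transform of \eqref{Z}. The result is
\[
\widehat{Z_t}=\widehat{V^N}\Big(M_t-\lambda\int_0^te^{-\lambda(t-s)}M_s\,\dd s\Big),\qquad\text{so}\qquad
\sup_{t\le T}\big|\widehat{Z_t}\big|\le2\big|\widehat{V^N}\big|\sup_{t\le T}|M_t| .
\]
We now integrate in $\xi$, using \eqref{doob} and $\widehat{V^N}(\xi)=\widehat V(N^{-\beta}\xi)$:
\[
\E\sup_{t\le T}\|Z_t\|_{H^d}^2\le\frac{CL_N}N\int_{\R^d}(1+|\xi|^2)^{d+1}\big|\widehat V(N^{-\beta}\xi)\big|^2\dd\xi\le CN^{\beta(4d+3)-1}.
\]
By \eqref{beta}, $\beta(4d+3)<1/m<1/2$. The Sobolev embedding $H^d\subset L^2\cap L^\infty\subset L^p$ completes the proof.
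\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $R$ such that $\rho$ and $V$ are supported in $B(R)$, and set
\[
\tau_N=\tau\big(R(\epsilon+N^{-\beta})\big),\qquad\eta_N=N^{-1/8},\qquad r_N=\tau_N+\eta_N+\theta(\eta_N).
\]
These numbers are deterministic, and $r_N\to0$ by \eqref{moduli}. Subtracting \eqref{mild} from \eqref{Z}, we write the error as $f_t:=\omega^N_t-\omega_t=G_t+Z_t$, where
\[
G_t=P_t(V^N*\omega_0-\omega_0)-\int_0^t\nabla\cdot P_{t-s}F_s\,\dd s,\qquad F_s=V^N*(b^N_sS_s)-b_s\omega_s .
\]

\smallskip\noindent\textbf{Step 1. The drift term.}
We have
\[
F_s(x)=\int V^N(x-y)\big(b^N_s(y)-b_s(x)\big)\,S_s(\dd y)+b_s(x)f_s(x),
\]
and only the points with $|x-y|\le RN^{-\beta}$ contribute to the integral. For such points, \eqref{K} gives
\[
|b^N_s(y)-b_s(x)|\le|K_\epsilon*f_s(y)|+\sup_{|z|\le R\epsilon}|b_s(y-z)-b_s(x)|\le C(\|f_s\|+\tau_N).
\]
Hence $|F_s|\le C(\|f_s\|+\tau_N)\,\omega^N_s+C|f_s|$ pointwise. If $\|f_s\|\le1$, then $\|\omega^N_s\|\le1+\|\omega_s\|\le C$, and so $\|F_s\|\le C(\|f_s\|+\tau_N)$. Also $\|V^N*\omega_0-\omega_0\|\le\tau_N$. By \eqref{heat}, we conclude that
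\begin{equation}\label{G}
\|G_t\|\le C\tau_N+C\int_0^t\frac{\|f_s\|}{\sqrt{t-s}}\,\dd s\qquad\text{whenever }\|f_s\|\le1\text{ for all }s<t .
\end{equation}

\smallskip\noindent\textbf{Step 2. The event where the noise is small.}
We work on the event
\[
\Omega_N=\Big\{\sup_{t\le T}\big(\|Z_t\|_{L^p}+\|Z_t\|_\infty\big)\le\eta_N\Big\}.
\]
There $\|f_t\|_{L^p}\le\|G_t\|_{L^p}+\eta_N$. For the $L^1$ norm, note that $\int f_t\,\dd x=0$, so $\|f_t\|_{L^1}=2\|f_t^-\|_{L^1}$, where $f_t^-$ is the negative part (Scheff\'e's identity). We have $f_t^-\le|\omega_t|$ because $\omega^N_t\ge0$, and also $f_t^-\le|G_t|+\eta_N$. Thus $f_t^-\le|G_t|+(|\omega_t|\wedge\eta_N)$, and altogether
\begin{equation}\label{f}
\|f_t\|\le2\|G_t\|+2\theta(\eta_N)+\eta_N .
\end{equation}
Let $t_*$ be the first time at which $\|f_t\|\ge1$, with $t_*=T$ if there is no such time in $[0,T]$. By \eqref{G}, \eqref{f} and Lemma \ref{gronwall}, there is a deterministic constant $C_*$ such that $\|f_t\|\le C_*r_N$ on $[0,t_*]$. Take $N$ so large that $C_*r_N<1$. Then $\|f_{t_*}\|<1$, and the continuity of $t\mapsto\|f_t\|$ forces $t_*=T$. Therefore
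\[
\sup_{t\le T}\|f_t\|\le C_*r_N\qquad\text{on }\Omega_N .
\]

\smallskip\noindent\textbf{Step 3. The complementary event.}
By Proposition \ref{noise} and Chebyshev's inequality, $\PP(\Omega_N^c)\le CN^{-1/4}$. On the other hand, we always have $\|f_t\|\le\|V^N\|+\|\omega_t\|\le CN^{\beta d}$. Since $\frac1{4m}\ge\beta(d+2)$ by \eqref{beta}, we obtain for all large $N$
\begin{equation}\label{final}
\Big\|\sup_{t\le T}\|f_t\|\Big\|_{L^m(\Omega)}\le C_*r_N+CN^{\beta d-\frac1{4m}}\le C_*r_N+CN^{-2\beta}.
\end{equation}
The right-hand side tends to $0$, which proves the theorem. \qed

\appendix
\section{The rate of convergence}

\begin{proof}[Proof of Corollary \ref{rate}]
In view of \eqref{final}, it is enough to bound $\tau$ and $\theta$.

The translate $\omega_t(\cdot+y)$ solves \eqref{mild} with initial value $\omega_0(\cdot+y)$. By \eqref{heat} and \eqref{K}, the function $u(t)=\|\omega_t(\cdot+y)-\omega_t\|$ satisfies
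\[
u(t)\le C|y|^\alpha+C\int_0^t(t-s)^{-1/2}u(s)\,\dd s .
\]
Lemma \ref{gronwall} gives $\tau(r)\le Cr^\alpha$.

Next, let $w_n(x)=(1+|x|)\wedge n$, so that $w_n(x)\le(1+|x-y|)w_n(y)$. The kernel $h_t$ of $P_t$ satisfies
\[
\int(1+|z|)h_t(z)\,\dd z\le C,\qquad\int(1+|z|)|\nabla h_t(z)|\,\dd z\le Ct^{-1/2}.
\]
Since $\|b_s\|_\infty\le C$ and $\E|X^1_0|<\infty$, equation \eqref{mild} shows that $v_n(t)=\|w_n\omega_t\|_{L^1}$ satisfies
\[
v_n(t)\le C+C\int_0^t(t-s)^{-1/2}v_n(s)\,\dd s,
\]
with $C$ independent of $n$. Applying Lemma \ref{gronwall} and letting $n\to\infty$, we get $\int|x|\,|\omega_t|\,\dd x\le C$. Hence $\theta(\eta)\le C(\eta r^d+r^{-1})$ for every $r>0$, and the choice $r=\eta^{-1/(d+1)}$ gives $\theta(\eta)\le C\eta^{1/(d+1)}$.

Finally $\beta<\frac1{8(d+1)}$ by \eqref{beta}, so $\eta_N+\theta(\eta_N)\le CN^{-\beta}$ and $r_N\le C(\epsilon+N^{-\beta})^\alpha$.
\end{proof}

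\end{document}
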